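\documentclass[final,3p,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\In}{\mathcal I}
\newcommand{\Cat}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\dep}{dep}
\begin{document}
\begin{frontmatter}
\title{A bijection and differential transcendence for inversion-sequence Classes 207 and 166}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ma, Mansour and Zhang used a $q$-series identity to show that the three
pattern sets of Class~207 have the same counting series $G(z)$.
We prove this by an explicit bijection, which also matches a vector-valued
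statistic. The bijection passes through the inversion sequences avoiding
$011$ and $201$, whose counting series $S(z)$ is that of Class~166, and
shows that
\[
 S(z)=\frac1{1-zG(z)}.
\]
We obtain two-variable Lambert-series formulas for both classes.
Both counting sequences are asymptotic to explicit multiples of
$(3+2\sqrt2)^nn^{-3/2}$, and neither $G$ nor $S$ satisfies an algebraic
differential equation.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A word $e=e_0\cdots e_{n-1}$ of integers is an inversion sequence if
$0\le e_i\le i$ for every $i$. It avoids a pattern if none of its
subsequences is order-isomorphic to that pattern, equal letters included.
For a pattern set $X$, let $\In_n(X)$ consist of the avoiders with $n$
entries, and let $\In(X)=\bigcup_{n\ge0}\In_n(X)$.

Pattern avoidance in these words goes back to Corteel, Martinez, Savage
and Weselcouch~\cite{CMSW} and to Mansour and Shattuck~\cite{MS}.
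The Wilf classification for sets of two, three and four patterns of length
three was taken up in \cite{YL}, \cite{CJM} and \cite{CM}, respectively.
In the last of these papers, Callan and Mansour left three cases open,
numbered 152, 166 and 207. Asinowski and Polley~\cite{AP} settled
Class~166. They showed that its counting sequence, A279555 in~\cite{OEIS},
also counts $\top$-avoiding strong rectangulations and the avoiders of
$\{011,201\}$. Generating trees and functional equations for the latter
class appear in \cite{KMY,Pantone}. We know of no earlier closed form for
its series, whose nature is left undetermined in \cite[Table~2]{BB}.

Ma, Mansour and Zhang~\cite{MMZ} settled the other two cases. The pattern
sets relevant here are
\[
\begin{aligned}
207(1)=A&=\{100,101,110,201\},&\qquad 207(3)=B&=\{101,110,120,210\},\\
207(2)=C&=\{100,101,110,210\},& D&=\{011,201\}.
\end{aligned}
\]
A bijection between the avoiders of $A$ and $C$ is given in
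\cite[Section~4.10]{CM}. The main theorem of \cite{MMZ} is that $B$ and $C$
have the same counting series $G(z)$, expressible through a Lambert series.
Its proof solves the two classes separately and compares the answers by a
limit of the $q$-Saalsch\"utz sum. It gives no correspondence between the
sequences themselves.

We construct a bijection $\In_n(A)\to\In_n(B)$ and use it to refine that
theorem by a vector of statistics. The intermediate objects are the prime
elements of $\In_{n+1}(D)$ under a shifted concatenation. It follows that
the Class~166 series is $S(z)=1/(1-zG(z))$, so that two of the three cases
of Callan and Mansour are governed by one function. We evaluate this
function with a second variable, which marks repeated entries in $A$ and
$C$.

We also determine the nature of $G$ and $S$: both are differentially
transcendental, and in particular neither is D-finite. The independence
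results in the supplement to \cite{MMZ} concern the catalytic variables
and do not address this question. The closest results are for permutations.
Zinn-Justin~\cite{ZJ} proved that two classes with small bases are not
D-finite. Wang and Zhong~\cite{WZ} proved differential transcendence for
three such classes, one of which had been treated by Nistal. According to
the account in~\cite{WZ}, Nistal studies a Lambert series at roots of unity
on a smooth boundary arc. Our argument also uses roots of unity on an arc,
but our series is unbounded there, and we use boundary values that exist
only almost everywhere.

Sections~\ref{sec:prime}--\ref{sec:B} give the steps of the bijection.
Section~\ref{sec:main} assembles them and derives the refined generating
functions (Theorems~\ref{thm:bij} and~\ref{thm:gf}).
Section~\ref{sec:nature} proves the asymptotic formulas and differential
transcendence (Theorems~\ref{thm:asy} and~\ref{thm:dt}). No result of
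\cite{MMZ} is assumed.

\section{Components of 207(1) and prime $D$-avoiders}\label{sec:prime}
Cut a word into as many nonempty factors as possible, subject to every
entry of a factor being smaller than every entry of the next. These
factors are its \emph{components}, and a word with one component is
\emph{connected}. The \emph{component type} is
$\ct(e)=(b_1,\ldots,b_r)$, where $r$ is the number of components and the
minimum of the $i$th component occurs $b_i+1$ times. Exponents on letters
denote repetition.

\begin{lemma}\label{lem:comp}
\textup{(a)} A word avoids $100$, $101$ and $110$ if and only if each
component has the form $\mu^b\pi$, where $b\ge0$ and $\pi$ is a connected
word with distinct entries and minimum $\mu$. Such a word avoids $201$,
or $210$, if and only if every $\pi$ does.

\textup{(b)} A word of nonnegative integers beginning with $0$ avoids $D$
if and only if it has the form
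\begin{equation}\label{eq:Dform}
 0\,0^{b_1}\pi_1\,0^{b_2}\pi_2\cdots0^{b_r}\pi_r\,0^{b_{r+1}},
\end{equation}
where $\pi_1,\ldots,\pi_r$ are the components of a $201$-avoiding word with
distinct positive entries.
\end{lemma}
\begin{proof}
(a) Let $\mu$ be a repeated value. By $100$, no larger entry precedes its
penultimate occurrence. By $101$ and $110$, no smaller entry follows its
first occurrence. So the first occurrence begins a component with minimum
$\mu$, and all occurrences but the last are consecutive. Since $\mu$ is
also the minimum of $\pi$, the word $\mu^b\pi$ is connected exactly when
$\pi$ is.

Conversely, in each of the five patterns the first letter is at least the
last, so an occurrence lies in one component. The first letter is not the
smallest, so the occurrence lies in $\pi$.

(b) Because of the initial zero, avoiding $011$ means that the positive
entries are distinct. An occurrence of $201$ that uses a zero is $x,0,y$
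with $x>y>0$. There is none exactly when no zero interrupts a component of
the positive subword.
\end{proof}

In each $\pi$ of part (a), keep the left-to-right maxima and sort the other
entries increasingly. This is the Simion--Schmidt bijection~\cite{SS} from
the $201$-avoiding to the $210$-avoiding arrangements of a set, and it
preserves the running maximum. Connectedness and the bounds $e_i\le i$
depend only on the set of entries and the running maximum. We thus recover
the Callan--Mansour bijection $\In_n(A)\to\In_n(C)$ and see that it
preserves $\ct$.

For nonempty $f',f''\in\In(D)$, let $f'*f''$ be $f'$ followed by $f''$,
with the positive entries of $f''$ increased by $\max f'$. It belongs to
$\In(D)$ by Lemma~\ref{lem:comp}(b), and the product is associative. Call a
nonempty $f\in\In(D)$ \emph{prime} if it is not a product. A factorization
of $f'*f''$ whose left factor is shorter than $f'$ restricts to a
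factorization of $f'$. The first prime in a product of primes is therefore
its shortest left factor. By induction, every nonempty element of $\In(D)$
is a product of primes in exactly one way.

\begin{proposition}\label{prop:prime}
There is an explicit bijection from $\In_n(A)$ to the primes in
$\In_{n+1}(D)$. It sends a sequence of component type $(b_1,\ldots,b_r)$ to
a sequence \eqref{eq:Dform} with the same $b_1,\ldots,b_r$ and with
$b_{r+1}=0$.
\end{proposition}
\begin{proof}
The empty sequence corresponds to the prime $0$, so let $n\ge1$.
A \emph{shape} is a connected $201$-avoiding word
$\sigma=\sigma(0)\sigma(1)\cdots$ of distinct integers with minimum $0$.
Write $\sigma+\mu$ for its translate by $\mu$. For shapes
$\sigma_1,\ldots,\sigma_r$, put
\[
 \delta_i=\max_j\bigl(\sigma_i(j)-j\bigr),\qquad
 \varepsilon_i=\max\sigma_i+1-|\sigma_i|.
\]
Then $\delta_i\ge\varepsilon_i\ge0$. Fix the shapes and $b_1,\ldots,b_r$.
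We show that on both sides the sequences with these data correspond to the
integer vectors $(v_1,\ldots,v_{r+1})$ satisfying
\begin{equation}\label{eq:adm}
 v_1=v_{r+1}=0,\qquad v_i\ge0,\qquad
 v_i+b_i\ge\max(\delta_i,\varepsilon_i+v_{i+1})\quad(1\le i\le r).
\end{equation}

On the $A$ side, the $i$th component is $\mu_i^{b_i}(\sigma_i+\mu_i)$.
Let $p_i$ be the index of its first entry, and put $v_i=p_i-\mu_i$ and
$v_{r+1}=0$. The condition $\mu_1=0$ is $v_1=0$. The bounds $e_j\le j$ on
the $i$th component are equivalent to $v_i\ge0$ and $v_i+b_i\ge\delta_i$.
For $i<r$, the separation $\mu_{i+1}>\mu_i+\max\sigma_i$ is equivalent to
$v_i+b_i\ge\varepsilon_i+v_{i+1}$. For $i=r$ this last inequality follows
from $\delta_r\ge\varepsilon_r$. These are the conditions \eqref{eq:adm}.

On the $D$ side, a prime of length at least two cannot end in $0$, so
$b_{r+1}=0$. Consider any word $f$ of the form \eqref{eq:Dform} with
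$b_{r+1}=0$ and with $\pi_i$ a translate of $\sigma_i$. Let $P_i$ be the
last index and $M_i$ the maximum of the prefix preceding $0^{b_i}\pi_i$.
Then
\[
 \pi_i=\sigma_i+M_i+1+g_i,
\]
where $g_1,\ldots,g_r$ are arbitrary nonnegative integers. Put $v_{r+1}=0$
and
\[
 v_i=\max\bigl\{(f_j-M_i)-(j-P_i):j>P_i,\ f_j>0\bigr\}\qquad(1\le i\le r).
\]
The entries of $\pi_i$ contribute $g_i-b_i+\delta_i$ to this maximum.
For $i<r$ the later entries contribute $g_i-b_i+\varepsilon_i+v_{i+1}$.
Hence, for all $i\le r$,
\begin{equation}\label{eq:toggle}
 g_i=v_i+b_i-\max(\delta_i,\varepsilon_i+v_{i+1}).
\end{equation}
This is a triangular bijection between integer vectors $g$ and $v$, under
which $g_i\ge0$ is the last condition of \eqref{eq:adm}.

The word $f$ is an inversion sequence exactly when $v_1\le0$. In that case,
the right factor of a product can begin only at a zero, and it can begin at
the $h$th zero of $0^{b_i}$ exactly when $v_i\le-h$. So $f$ is prime
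exactly when $v_i\ge0$ for all $i$ with $b_i>0$. If $b_i=0$, then $v_i\ge0$
already holds by \eqref{eq:toggle}. Thus $f$ is a prime inversion sequence
exactly when \eqref{eq:adm} holds.
\end{proof}

\section{Two readings of a labelled forest}\label{sec:forest}
Forests are plane, and may be empty. Write $x\prec y$ if $x$ precedes $y$
in preorder, and $\dep(x)$ for the number of proper ancestors of $x$.
For $m\ge1$, an \emph{$m$-forest} is a forest in which each node $x$ carries
a nonempty integer interval $[\ell(x),c(x)]\subseteq[1,m]$ such that
\begin{itemize}
\item[(F1)] $c$ weakly increases along the roots from left to right, and
$c(y)=\ell(x)-1$ whenever $y$ is a child of $x$;
\item[(F2)] if $x\prec y$, then $\ell(y)\notin(\ell(x),c(x)]$.
\end{itemize}
Let $N(x)$ be the value of $c$ at the root of the tree containing $x$.
By (F1), the intervals on the path from that root to $x$ partition
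$[\ell(x),N(x)]$. For $2\le k\le m$, say that the forest \emph{splits at
$k$} if $N(x)\ge k$ implies $\ell(x)\ge k$.

We read an $m$-forest first in preorder and then by decreasing label.
The resulting correspondence is close to the one that Asinowski and
Polley~\cite[Section~4.1]{AP} obtain from rectangulations. We give a direct
proof because we need its effect on the product $*$.

\subsection{The preorder reading}
\begin{proposition}\label{prop:dfs}
Sequences in $\In(D)$ with $m\ge1$ zeros are in bijection with $m$-forests.
Positive entries correspond to nodes, and the factor $\pi_i$ of
\eqref{eq:Dform} corresponds to the $i$th tree, on which
$N=1+b_1+\cdots+b_i$. A sequence is a product whose right factor begins at
its $k$th zero if and only if its forest splits at $k$.
\end{proposition}
\begin{proof}
In a $201$-avoiding word with distinct entries, everything before the
minimum is smaller than everything after it. Each component therefore ends
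with its own minimum. Make this entry a root, and form its subtrees
recursively from the rest of the component. This is the classical bijection
with forests whose values increase in preorder; the word is recovered in
postorder.

Apply it to the positive entries of a word $f$ of the form
\eqref{eq:Dform} with $m$ zeros. Let $N(x)$ count the zeros before $x$.
Let $g(x)+1$ be the value of $x$ minus the value of its predecessor in
preorder, or minus $0$ for the first node. Then $f$ is equivalent to a
forest, an arbitrary function $g\ge0$ on its nodes, and a weakly increasing
choice of $N\in[1,m]$ on its trees. If $x$ has $i$ predecessors in preorder
and $d$ proper descendants, then its value is $1+i+\sum_{y\preceq x}g(y)$
and its index in $f$ is $N(x)+i-\dep(x)+d$. It follows that $f$ is an
inversion sequence exactly when
\begin{equation}\label{eq:room}
 g(x)<N(x)-\dep(x)-\sum_{y\prec x}g(y)\qquad\text{for every node }x.
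\end{equation}
Indeed, \eqref{eq:room} implies the bound on the entry $x$ and is equivalent
to it at a leaf. Also, \eqref{eq:room} at a leaf implies \eqref{eq:room} at
all its ancestors.

Now fix the forest and $N$, and choose the labels $\ell(x)$ in preorder.
When we reach $x$, the number $c(x)$ is determined by (F1). By (F2), the
permitted values of $\ell(x)$ form the set
\[
 V(x)=[1,c(x)]\setminus K(x),\qquad
 K(x)=\bigcup_{y\prec x}(\ell(y),c(y)].
\]
Record the choice by the number $g(x)$ of elements of $V(x)$ larger than
$\ell(x)$. These are exactly the new elements that $x$ adds to $K$, so
$|K(x)|=\sum_{y\prec x}g(y)$. By (F1), $K(x)\subseteq[1,N(x)]$.

The set $(c(x),N(x)]$ is the disjoint union of the intervals of the proper
ancestors $y$ of $x$. In the interval of $y$, the only element outside
$K(x)$ is $\ell(y)$. To see that $\ell(y)\notin K(x)$, note that
$\ell(y)\notin K(y)$, and that all nodes between $y$ and $x$ in preorder
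descend from $y$ and have intervals below $\ell(y)$. Consequently
\[
 |V(x)|=N(x)-\dep(x)-\sum_{y\prec x}g(y).
\]
So the labellings correspond exactly to the functions $g\ge0$ satisfying
\eqref{eq:room}. This is the bijection.

Finally, place an $m''$-forest to the right of an $m'$-forest and raise its
intervals by $m'$. The result is an $(m'+m'')$-forest. The function $g$ is
unchanged, and $N$ increases by $m'$ on the right part. The corresponding
sequence is therefore the product of the two sequences. The forests
obtained in this way are exactly those that split at $m'+1$.
\end{proof}

\subsection{The reading by labels}
A \emph{move at height $h$} is a tuple $(n_0;n_1,\ldots,n_j)$ of nonnegative
integers with $0\le j\le h$. It leads to height $h-j+n_0+\cdots+n_j$ and has
size $1+n_0+\cdots+n_j$. It is a \emph{restart} if $j=h$ and
$n_1=\cdots=n_j=0$; in particular, every move at height $0$ is a restart.
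A \emph{history} is an initial height $h_0\ge0$ followed by a finite
sequence of moves, each made at the current height. Its size is $h_0$ plus
the sizes of its moves.

\begin{proposition}\label{prop:bfs}
The $m$-forests with $\nu$ nodes are in bijection with the histories of
size $\nu+m-1$ having $m-1$ moves. Number the moves $m,m-1,\ldots,2$.
Then $h_0$ counts the roots with $c=m$, and the entry $n_0$ of move $k$
counts the roots with $c=k-1$. Move $k$ is a restart if and only if the
forest splits at $k$.
\end{proposition}
\begin{proof}
Suppose that (F1) holds. Let $\Sigma_k$ list, in preorder, the nodes whose
intervals contain $k$. None of them is an ancestor of another. A violation
of (F2) with $\ell(y)=k$ is a pair $x\prec y$ in $\Sigma_k$ with
$\ell(x)<k$. Thus (F2) says that, for every $k$, the nodes with $\ell=k$
form an initial segment $x_1,\ldots,x_j$ of $\Sigma_k$.

The list $\Sigma_m$ consists of the roots with $c=m$; let $h_0$ be their
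number. For $k\ge2$, the list $\Sigma_{k-1}$ consists of the roots with
$c=k-1$, then the children of $x_1,\ldots,x_j$, then the remaining nodes of
$\Sigma_k$. Define move $k$ by letting $n_0$ count these roots and $n_i$
count the children of $x_i$. It leads from height $|\Sigma_k|$ to height
$|\Sigma_{k-1}|$.

Conversely, a history prescribes the lists $\Sigma_m,\ldots,\Sigma_1$ by
this rule, with new roots placed to the left of all existing trees. Give
each node the interval of those $k$ for which it lies in $\Sigma_k$.
Then (F1) holds, and each list is in preorder by induction, so (F2) holds.
The two constructions are inverse to each other.

Move $k$ is a restart exactly when $\Sigma_{k-1}$ contains no node with
$N\ge k$. The intervals on the path to $x$ partition $[\ell(x),N(x)]$, so
this is equivalent to splitting at $k$.
\end{proof}

\section{Histories for 207(3)}\label{sec:B}
An entry is a \emph{record} if no earlier entry is larger, and a
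\emph{strict record} if all earlier entries are smaller. A \emph{descent
top} is a value $e_j$ with $e_j>e_{j+1}$. Call a record $e_i$ \emph{free} if
it is strict, $i>0$, and $e_i-1$ is not a descent top. Call the other
records \emph{tied}. The \emph{record type} is $\rt(e)=(b_1,\ldots,b_r)$,
where $r$ is the number of tied records and $b_i$ counts the free records
preceded by exactly $i$ tied ones.

\begin{proposition}\label{prop:B}
The set $\In_n(B)$ is in bijection with the histories of size $n$ without
restarts. From left to right, the records of a sequence are $h_0$ tied
records and then, for each move, one free record followed by $n_0$ tied
ones.
\end{proposition}
\begin{proof}
Cut a $B$-avoiding inversion sequence into blocks before its strict records.
Consider a block beginning with $M$. If $M$ occurs again in it, the block
is constant, by $101$ and $110$. Otherwise its other entries weakly
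increase, by $210$. These entries are at least the preceding strict record,
by $120$, and they exceed it if the preceding block is nonconstant, by
$101$.

Conversely, suppose that these conditions hold. If an entry is larger than
a later one, then it begins a nonconstant block containing that later
entry, and its value occurs only once. This excludes $101$ and $110$.
It also shows that no entry is preceded by two larger ones, which excludes
$120$ and $210$.

If a nonconstant block begins with $M$ and the next block begins with $M+1$,
the latter must be constant. Merge each such pair. The sequence now consists
of an initial run $0^{h_0}$ and of segments beginning at the free records.
Let $\varphi=0$ after the initial run. Each segment has one of the
following forms, with $M>\varphi$ and $l\ge0$, and updates $\varphi$ as
shown:
\begin{align}
 &M^{l+1},&&\varphi\mapsto M;\label{eq:flat}\\
 &M\,y_1\cdots y_k\,(M+1)^l,\quad k\ge1,\quad
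   \varphi\le y_1\le\cdots\le y_k<M,&&\varphi\mapsto M+1.\label{eq:desc}
\end{align}
Every succession of such segments satisfies the conditions above.

Define the height $h$ before a segment as the current length minus
$\varphi$, and put $d=M-\varphi$. The bounds $e_i\le i$ on the segment are
equivalent to $d\le h$. Assign to \eqref{eq:flat} the move $(l;0,\ldots,0)$
with $j=d-1$. Assign to \eqref{eq:desc} the move $(l;n_1,\ldots,n_d)$, where
$n_i$ is the multiplicity of $M-i$ among $y_1,\ldots,y_k$. In both cases the
length of the segment is the size of the move, and the height changes as
the move prescribes.

The first case gives each move with $j<h$ and $n_1=\cdots=n_j=0$ once.
The second gives each move with $n_1+\cdots+n_j>0$ once. Together these are
all moves except the restarts. The empty sequence corresponds to $h_0=0$.
In each segment the records are the first entry, which is free, and the
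last $l$ entries, which are tied.
\end{proof}

\section{The Class 207 bijection and its refined generating function}
\label{sec:main}
Let $\dist$, $\free$ and $\zero$ count distinct values, free records and
zeros, respectively.

\begin{theorem}\label{thm:bij}
For every $n\ge0$ there is an explicit bijection
$\Phi:\In_n(A)\to\In_n(B)$ such that $\rt(\Phi(e))$ is the reverse of
$\ct(e)$. Consequently, for every $(b_1,\ldots,b_r)$,
\begin{align*}
 \#\{e\in\In_n(A):\ct(e)=(b_1,\ldots,b_r)\}
 &=\#\{e\in\In_n(C):\ct(e)=(b_1,\ldots,b_r)\}\\
 &=\#\{e\in\In_n(B):\rt(e)=(b_r,\ldots,b_1)\}.
\end{align*}
In particular, $\free(\Phi(e))=n-\dist(e)$, and $\Phi(e)$ has as many
records as $e$ has weak right-to-left minima.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:prime}--\ref{prop:B} carry $\In_n(A)$ in turn to the
primes of length $n+1$, to forests that split nowhere, to histories of size
$n$ without restarts, and to $\In_n(B)$. Let $\Phi$ be the composite.

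If $\ct(e)=(b_1,\ldots,b_r)$, then $m=1+\sum b_i$, and the $i$th root has
$c=1+b_1+\cdots+b_i$. Let $\nu_k$ count the roots with $c=k$. Write
$\mathsf t$ for a tied record and $\mathsf f$ for a free one. From right to
left, the records of $\Phi(e)$ read
\[
 \mathsf t^{\nu_1}\,\mathsf f\,\mathsf t^{\nu_2}\cdots
 \mathsf f\,\mathsf t^{\nu_m}
 =\mathsf f^{b_1}\mathsf t\,\mathsf f^{b_2}\mathsf t\cdots
 \mathsf f^{b_r}\mathsf t.
\]
This proves the assertion on types for $B$; the one for $C$ was noted after
Lemma~\ref{lem:comp}. That lemma also gives $n-\dist(e)=\sum b_i$. Each
component of $e$ ends with its minimum, so $e$ has $r+\sum b_i$ weak
right-to-left minima.
\end{proof}

For example, $e=00210\,363\,7$ has type $(2,1,0)$, shapes $210$, $30$, $0$,
and $v=(0,2,1,0)$. Equation~\eqref{eq:toggle} gives $g=(0,0,1)$ and the prime
$0\,00321\,074\,9$. Its nodes $1,2,3,4,7,9$ receive the intervals
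$[3,3]$, $[2,2]$, $[1,1]$, $[4,4]$, $[1,3]$, $[1,4]$. The history has $h_0=2$
and moves $(1;1)$, $(0;1)$, $(0;1)$. Thus $\Phi(e)=00\,102\,32\,54$, which
has record type $(0,1,2)$.

By Theorem~\ref{thm:bij}, we may define
\[
 G(z,w)=\sum_{e\in\In(A)}z^{\dist(e)}w^{|e|-\dist(e)}
       =\sum_{e\in\In(C)}z^{\dist(e)}w^{|e|-\dist(e)}
       =\sum_{e\in\In(B)}z^{|e|-\free(e)}w^{\free(e)}.
\]
Put $S(z,w)=\sum_{f\in\In(D)}z^{|f|-\zero(f)}w^{\zero(f)}$.
Let $\Cat(z)=(1-\sqrt{1-4z})/(2z)$ and $q=\Cat(z)-1$, so that
$z=q/(1+q)^2$. Let $a$ be the unique power series in $q,w$ with
\begin{equation}\label{eq:a}
 (1-q)^2a=w(1+q)(1-a)(a-q).
\end{equation}
It converges near the origin and is $-qw$ times a series with constant
term $1$. Finally set
\[
 T(q,a)=\sum_{k\ge1}\frac{k^2a^k}{1-q^k},\qquad
 H=1+\frac{(1-q)^3}{wq(1+q)}\,T(q,a).
\]

\begin{theorem}\label{thm:gf}
We have
\[
 S(z,w)=\frac1{1-wG(z,w)}=-\frac Hw,\qquad G(z,w)=\frac1w+\frac1H.
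\]
\end{theorem}
At $w=z$, the last formula is the one proved in \cite{MMZ}, where $a$ is
written $qr$. We adapt the kernel parametrization and the second-derivative
argument that \cite{MMZ} applies to $C$.

\begin{proof}
By Proposition~\ref{prop:prime}, the primes have generating function $wG$.
Unique factorization gives $S=1/(1-wG)$. It remains to prove $S=-H/w$.

Label a nonempty $f\in\In(D)$ with maximum $M$ by $(s,k)$, where $s=|f|-M$
and $k$ counts the positive values below $M$ that can be appended.
Appending $0$ is always allowed and forbids all these $k$ values. Appending
one of them forbids it and the larger ones. Appending $M+j$ adds $j-1$ new
ones. The root has label $(1,0)$, and the children of $(s,k)$ are
(compare \cite{KMY,Pantone})
\[
 (s+1,0),\qquad (s+1,i)\quad(0\le i<k),\qquad
 (s+1-j,k+j-1)\quad(1\le j\le s).
\]
Let $F(x,y)$ be $S-1$ with the additional weight $x^sy^k$. Then
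\begin{equation}\label{eq:F}
 F(x,y)=wx+wxF(x,1)+zx\frac{F(x,1)-F(x,y)}{1-y}
                   +zx\frac{F(x,y)-F(y,y)}{x-y}.
\end{equation}
A sequence in $\In_n(D)$ is determined by its set of values, the positions
of its zeros, and a plane forest. Hence $|\In_n(D)|\le16^n$. Since
$s+k\le n$, the series $F$ converges for $|z|,|w|<10^{-3}$ and
$|x|,|y|<4$. Fix positive $q,w<10^{-3}$, small enough that $a$ converges
and $0<|a|<q$.

Put $Q(x)=x(1-x)F(x,1)$. If $(1-y)(x-y)=zx(1-x)$, the terms in $F(x,y)$
cancel from \eqref{eq:F}, leaving
\begin{equation}\label{eq:ker}
 zF(y,y)=w(x-y)+\frac{z\bigl(z+w(1-y)\bigr)}{(1-y)^2}\,Q(x).
\end{equation}
Define
\[
 X(u)=\frac{(1-qu)(1-q/u)}{(1-q)^2},\qquad
 E(u)=(1-u)(1-q/u),\qquad \Delta=\frac{(1-q)^2}{w(1+q)}.
\]
Equation~\eqref{eq:a} says that $E(a)=\Delta$. For $|u|=1$, take
\[
 x=X(u),\qquad x'=X(q/u),\qquad
 y=\frac{(1-qu)(1-q^2/u)}{(1+q)(1-q)^2}=1+\frac{zE(u)}{w\Delta}.
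\]
All three have modulus less than $4$. We have $x+x'=1+(y-1)/z$ and
$xx'=y(y-1)/z$, so $x$ and $x'$ are the two roots of the kernel. Also
$x-x'=(u-q/u)/(1-q)$. Subtracting the two instances of \eqref{eq:ker} gives
\begin{equation}\label{eq:diff}
 Q(X(u))-Q(X(q/u))=-\frac{1+q}{(1-q)^3}J(u),\qquad
 J(u)=\frac{(u-q/u)E(u)^2}{\Delta-E(u)}.
\end{equation}
This holds first away from finitely many $u$, and then on the whole unit
circle by continuity.

The factorization $\Delta-E(u)=-(q/a)(1-a/u)(1-au/q)$ gives, on that circle,
\[
 \frac{u-q/u}{\Delta-E(u)}=u\frac{d}{du}\log\bigl(\Delta-E(u)\bigr)
 =\sum_{k\ge1}\bigl((a/u)^k-(au/q)^k\bigr).
\]
Since $E^2/(\Delta-E)=\Delta^2/(\Delta-E)-\Delta-E$, the coefficient of
$u^k$ in $J$, for $k\ge1$, is
\[
 J_k=-\Delta^2(a/q)^k-(1+q+\Delta)\mathbf1_{k=1}+\mathbf1_{k=2}.
\]
On the annulus $q/2<|u|<2/q$ we have $|X(u)|<4$ and $X(u)=X(1/u)$. So
$Q(X(u))=\sum_kQ_ku^k$ there, with $Q_{-k}=Q_k$. By \eqref{eq:diff},
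\[
 Q_k=\frac{1+q}{(1-q)^3}\,\frac{q^kJ_k}{1-q^k}\qquad(k\ge1).
\]
Now apply $(u\,d/du)^2$ to $Q(X(u))$ at $u=1$. Since $X(1)=1$, $X'(1)=0$,
$X''(1)=-2q/(1-q)^2$ and $Q'(1)=-F(1,1)$, we obtain
\begin{align*}
 F(1,1)=\frac{(1-q)^2}{q}\sum_{k\ge1}k^2Q_k
 &=\frac{1+q}{q(1-q)}\left(-\Delta^2T-\frac{q(1+q+\Delta)}{1-q}
                           +\frac{4q^2}{1-q^2}\right)\\
 &=-1-\frac1w-\frac{(1-q)^3}{w^2q(1+q)}\,T.
\end{align*}
Thus $wS=-H$ for all small positive $q,w$. Both sides are analytic at the
origin, so they agree as power series.
\end{proof}

\section{Asymptotics and differential transcendence}\label{sec:nature}
From now on $w=z$, and $G(z)$, $S(z)$ denote the length generating
functions. Put
\[
 L=(1+q)(1-3q+q^2),\qquad \xi=\frac{q^3}{L^2}=\frac{z^3}{(1-5z)^2}.
\]
Equation~\eqref{eq:a} becomes $a+q/a=-L/q$, so
\begin{equation}\label{eq:aexp}
 a=-\frac{q^2}{L}\,\Cat(\xi)
  =\frac{(1-q)\sqrt{1-6z+z^2}-(1+q)(1-5z)}{2z}.
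\end{equation}
Since $|\Cat(\xi)|\le2$ for $|\xi|\le1/4$, we have
\begin{equation}\label{eq:abound}
 |a|^2\le4|q|\,|\xi|\qquad\text{when }|\xi|\le1/4.
\end{equation}
Theorem~\ref{thm:gf} now reads
\begin{equation}\label{eq:uni}
 S=-\frac1z\left(1+\frac{(1-q)^3(1+q)}{q^2}\,T(q,a)\right),\qquad
 G=\frac1z-\frac1{zS}.
\end{equation}

\subsection{The dominant singularity}
Let $\rho=3-2\sqrt2$ and $p=\bigl(1+\sqrt2-\sqrt{2\sqrt2-1}\bigr)/2$, so that
$q(\rho)=p^2$. Put $\psi(x)=\sum_{j\ge0}x^{j(j+1)/2}$.

\begin{theorem}\label{thm:asy}
As $n\to\infty$,
\[
 |\In_n(D)|=\kappa\,\rho^{-n}n^{-3/2}\bigl(1+O(1/n)\bigr),\qquad
 |\In_n(A)|=\frac{\kappa}{\rho S(\rho)^2}\,\rho^{-n}n^{-3/2}
            \bigl(1+O(1/n)\bigr),
\]
where $S(\rho)$ is \eqref{eq:uni} evaluated at $q=p^2$, $a=-p$, and
\[
 \kappa=\frac{(5+4\sqrt2)^2\,p\,\psi(-p)^8}{2^{3/4}\sqrt\pi}.
\]
\end{theorem}
The two constants are approximately $0.00391076$ and $0.01352$. The first
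agrees with Kot\v{e}\v{s}ovec's numerical estimate for A279555~\cite{OEIS}.

\begin{proof}
For $|z|\le\rho$ we have $|q|\le p^2$ and
$|\xi|\le\rho^3/(1-5\rho)^2=1/4$. Thus $|a|\le p<1$ by \eqref{eq:abound}.
The second form of \eqref{eq:aexp} continues $a$ to a slightly larger disk,
slit along $[\rho,\infty)$, in which $|q|$ and $|a|$ stay below $1$.
As $T$ is analytic in the unit bidisk, $S$ is analytic in this slit disk.
Near $\rho$ it is an analytic function of $\sqrt{1-z/\rho}$.

We have $1-6z+z^2=(1-z/\rho)(1-\rho z)$ and $a(\rho)=-p$. The coefficient of
$\sqrt{1-z/\rho}$ in $S$ is therefore $-\gamma$, where, with $q=p^2$,
\[
 \gamma=\frac{(1-q)^4(1+q)\sqrt{1-\rho^2}}{2q^2\rho^2}
        \sum_{k\ge1}\frac{k^3(-p)^{k-1}}{1-p^{2k}}.
\]
Legendre's identity $x\psi(x)^8=\sum_{k\ge1}k^3x^k/(1-x^{2k})$
\cite[Chapter~3]{Berndt} shows that the sum is $\psi(-p)^8$. It is nonzero,
because $\psi(-p)\ge1-p-p^3/(1-p)>0$. Substituting
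\[
 \frac{(1-q)^2}{q}=2\sqrt2-1,\qquad 1+q=\frac p{\sqrt\rho},\qquad
 \sqrt{1-\rho^2}=2^{5/4}\sqrt\rho
\]
gives $\gamma=2\sqrt\pi\,\kappa$. Singularity analysis
\cite[Theorem~VI.4]{FS} proves the first formula.

By Proposition~\ref{prop:prime}, $|\In_n(A)|\le|\In_{n+1}(D)|$. So both
series converge absolutely for $|z|\le\rho$, and $S(1-zG)=1$ there.
Hence $S$ has no zero in this closed disk, or in a slightly larger slit
disk. The same theorem now applies to $G=1/z-1/(zS)$, in which
$\sqrt{1-z/\rho}$ has coefficient $-\gamma/(\rho S(\rho)^2)$.
\end{proof}

\subsection{Boundary values and differential equations}
A function $f(z)$ is \emph{differentially algebraic} if
$P(z,f,f',\ldots,f^{(n)})=0$ for some $n$ and some nonzero complex
polynomial $P$. Otherwise it is \emph{differentially transcendental}.

\begin{theorem}\label{thm:dt}
The series $G(z)$ and $S(z)$ are differentially transcendental.
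In particular, the counting sequences of Classes~207 and~166 satisfy no
nontrivial linear recurrence with polynomial coefficients.
\end{theorem}

The next lemma combines Painlev\'e's classical continuation argument with
the Luzin--Privalov theorem~\cite{LP}. That theorem says that a holomorphic
function on a Jordan domain with rectifiable boundary vanishes identically
if it has nontangential limit zero on a boundary set of positive length.

\begin{lemma}\label{lem:crit}
Let $W$ be an open disk centered on the unit circle, and let $f$ be
holomorphic on $U=W\cap\{|q|<1\}$. Let $\mathcal E\subseteq W\cap\{|q|=1\}$
have positive length. Suppose that, at each $\zeta\in\mathcal E$, the
function $f$ and all its derivatives have finite nontangential limits, but
$f$ has no holomorphic extension to a neighborhood of $\zeta$. Then $f$ is
differentially transcendental.
\end{lemma}
\begin{proof}
Otherwise choose a nonzero $P\in\CC[q,Y_0,Y_1,\ldots]$ that vanishes on
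$(q,f,f',\ldots)$ and has least total degree in the $Y_i$. Let $Y_n$ be the
last variable occurring in $P$, and put $\mathbf f=(f,\ldots,f^{(n)})$.
The polynomial $P_n=\partial P/\partial Y_n$ is nonzero and has smaller
degree, so $P_n(q,\mathbf f(q))$ is not identically zero. By the
Luzin--Privalov theorem, its limit at some $\zeta\in\mathcal E$ is nonzero.
Let $\mathbf y$ be the limit of $\mathbf f$ at this point.

Differentiating the relation expresses $P_n(q,\mathbf f)f^{(n+1)}$ as a
polynomial in $q$ and $\mathbf f$. Thus $\mathbf f'=R(q,\mathbf f)$, with $R$
rational and holomorphic near $(\zeta,\mathbf y)$. By Cauchy's existence
theorem there is $\eta>0$ such that, for all initial data close enough to
$(\zeta,\mathbf y)$, the solution is holomorphic on a disk of radius $\eta$.
Take the initial data $(s\zeta,\mathbf f(s\zeta))$ with $s<1$ close to $1$.
By uniqueness, this solution extends $f$ to a neighborhood of $\zeta$,
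contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dt}]
Differential algebraicity is preserved by field operations, by the
substitution $z=q/(1+q)^2$, and by analytic continuation. By \eqref{eq:uni},
it suffices to show that
\[
 \tau(q)=\sum_{k\ge1}\frac{k^2a(q)^k}{1-q^k}
\]
is differentially transcendental.

\emph{Continuation to an arc.} For $q=is$ with $0\le s\le1$, we have $L\ne0$
and
\[
 |L|^2=(1+s^2)\bigl((1-s^2)^2+9s^2\bigr)\ge18s^3.
\]
So $|\xi|\le1/18$ and, by \eqref{eq:abound}, $|a|^2\le2/9$ on this segment.
Choose a convex open neighborhood $\Omega$ of the segment on which $L\ne0$,
$|\xi|<1/4$ and $|a|<1/2$. By \eqref{eq:aexp}, $a$ is holomorphic on $\Omega$
and vanishes only at $0$. The series $\tau$ is holomorphic on the connected
set $\Omega\cap\{|q|<1\}$. Let $W$ be a disk centered at $i$ whose closure
lies in $\Omega$, and let $\Gamma=W\cap\{|q|=1\}$.

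\emph{Every point of $\Gamma$ is singular.} Let $\zeta\in\Gamma$ be a root
of unity of order $m$. For $0<s<1$, the ratio $(1-s)/(1-s^k\zeta^k)$ has
modulus at most $1$. As $s\to1$, it tends to $1/k$ if $m\mid k$, and to $0$
otherwise. Dominated convergence gives
\[
 \lim_{s\to1^-}(1-s)\,\tau(s\zeta)=\sum_{m\mid k}k\,a(\zeta)^k
 =\frac{m\,a(\zeta)^m}{(1-a(\zeta)^m)^2}\ne0.
\]
Roots of unity are dense, so $\tau$ is unbounded near every point of
$\Gamma$.

\emph{Limits exist almost everywhere.} The points of the unit circle with
$|1-\zeta^k|<k^{-2}$ form a set of length $O(k^{-2})$. By the Borel--Cantelli
lemma, for almost every $\zeta\in\Gamma$ there is $c>0$ such that
$|1-\zeta^k|\ge ck^{-2}$ for all $k\ge1$. Fix such a $\zeta$, and let
$q\in W$ lie in a nontangential region $|q-\zeta|\le K(1-|q|)$. Since
$1-|q|\le|1-q^k|$,
\[
 ck^{-2}\le|1-\zeta^k|\le|1-q^k|+k|q-\zeta|\le(1+Kk)\,|1-q^k|.
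\]
Thus $1/|1-q^k|=O(k^3)$ uniformly in the region. Every derivative of $a$ is
bounded on $W$, and $|a|<1/2$ there. For fixed $j$, the $j$th derivative of
the $k$th term of $\tau$ is therefore bounded in the region by a polynomial
in $k$ times $2^{-k}$. Each term is holomorphic at $\zeta$. By uniform
convergence, $\tau^{(j)}$ has a finite nontangential limit at $\zeta$.

Lemma~\ref{lem:crit} now applies to $\tau$.
\end{proof}

\section{Conclusion}
The Class~207 equivalence is realized by a bijection and holds separately
for each component type. The sequences of this class are the primes of
$\In(011,201)$, which links Classes~207 and~166. By \cite{AP}, the formula
\eqref{eq:uni} for $S$ and Theorems~\ref{thm:asy} and~\ref{thm:dt} apply to
every pattern set of Class~166 and to $\top$-avoiding strong
rectangulations.

\appendix
\section{Finite checks}
The following checks were made by hand and play no part in the proofs.
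For $n=4$, listing the $21$ avoiders of $A$ by component type and the $21$
avoiders of $B$ by reversed record type gives the same table:
\[
\begin{array}{c|cccccccccccc}
\text{type}&1&2&3&01&02&10&11&20&001&010&100&0000\\\hline
\text{number}&1&2&1&1&1&3&2&3&1&2&3&1
\end{array}
\]
Inserting the Class~207 counts $1,1,2,6,21,80,324,1375,6052$ of \cite{MMZ}
into $1/(1-zG)$ gives $1,1,2,5,15,51,189,746,3091,13311$, the first ten
terms of A279555.

\end{document}
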